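\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=2.3cm]{geometry}
\setenumerate[0]{label=(\alph*)}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{question}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\makeatletter\let\c@equation=\c@subsubsection\makeatother
\renewcommand{\theequation}{\thesubsubsection}
\DeclareMathOperator{\grif}{grif}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dv}{div}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Fb}{\overline{\mathbf F}_p}
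\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}

\title{Griffiths' projectivity theorem in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an $F$-crystal of arbitrary Hodge type on a projective scheme of characteristic $p$. We prove that the Griffiths line bundle of $M$ is semiample if $M$ has discrete monodromy, meaning finite monodromy along chains of curves of Griffiths degree zero. This is the analogue of Griffiths' theorem that period images are projective. The hypothesis cannot be omitted. For the crystalline cohomology of a Mazur--Ogus family over $\Fb$, it follows from the standard conjectures.

For Mazur--Ogus families we also prove, unconditionally and for every $p$, that the Griffiths bundle is big as soon as the Kodaira--Spencer map is injective at one point. Both theorems come from a Jensen inequality for crystalline periods.
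\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The general problem behind this paper is to decide how much of Griffiths' theory of period maps survives in characteristic $p$. Over $\mathbf C$, the theory rests on the curvature of the Hodge metric and on local holomorphic functions on the period domain. For crystalline cohomology of higher weight there is no metric, and in general no period space with enough functions. We show that the two main consequences of the theory for a projective base nevertheless have counterparts in characteristic $p$.

\subsection{The Griffiths bundle over the complex numbers}
A polarized variation of Hodge structure on a projective manifold has a Griffiths line bundle
\[
\grif=\bigotimes_a(\det\Gr^a)^{\otimes a}.
\]
Griffiths \cite{Gr} proved two things about it. Its curvature is semipositive, and positive in every direction not killed by the Kodaira--Spencer map. If moreover the monodromy group is discrete, then $\grif$ descends to an ample bundle on the image of the period map. The extension to quasi-projective bases is due to Bakker--Brunebarbe--Tsimerman \cite{BBT} and Bakker--Filipazzi--Mauri--Tsimerman \cite{BFMT}; see also \cite{HLS}.

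\subsection{The Griffiths bundle in characteristic $p$}
Moonen--Wedhorn \cite{MW} proposed viewing the $F$-zip of a family as a period map modulo $p$. Goldring \cite{Go} defined the Griffiths bundle of a $G$-Zip. Using the Hasse invariants of \cite{GK} and joint work with Brunebarbe, Koskivirta and Stroh, he showed that it is nef when $p$ is not too small relative to the Hodge cocharacter. Nefness is only the first part of Griffiths' statement, and two questions remain.

\begin{question}\label{q1}
Is the Griffiths bundle big when the Kodaira--Spencer map is generically injective?
\end{question}
\begin{question}\label{q2}
Is it semiample, so that the period map has a projective image?
\end{question}

The positive answers that we know of use a moduli space or a lift to characteristic zero. They concern abelian varieties \cite{MB}, K3 surfaces via the Kuga--Satake construction \cite{Ma}, and reductions of a fixed complex family at all sufficiently large primes (cf.\ \cite{BST}).

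\subsection{Summary of the paper}
Notation for crystals is fixed in \S\ref{s2}. In \S\ref{s3} we define the Griffiths bundle of an $F$-crystal and the condition of discrete monodromy, and we state the results. Theorem~\ref{thA} answers Question~\ref{q2} positively under that condition, with no restriction on $p$, the Hodge type or the singularities of the base. Theorem~\ref{thB} answers Question~\ref{q1} positively for all Mazur--Ogus families. For these families we prove half of the discreteness condition, and we deduce the other half from the standard conjectures (Theorem~\ref{thC}). Thus semiampleness for \emph{every} such family is conditional, while Theorems~\ref{thA} and~\ref{thB} use no conjecture. An example in \S\ref{examples} shows that nef cannot be replaced by semiample in Goldring's theorem.

The proofs are in \S\ref{s4}. Fix an arc $a$ that specializes into a closed stratum. For a nearby point $x$, measure to what order the canonical quasi-isogeny $M_a\to M_x$ is an isomorphism. The key point is that this order is superharmonic along every curve, with total mass bounded by the Griffiths degree (Proposition~\ref{key}). This gives lower bounds for Seshadri constants, which take the place of curvature.

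Several ingredients are borrowed. Rigidity of quasi-isogenies goes back to Dwork and Drinfeld. The use of closed strata to obtain positivity follows Oort and \cite{GK}. The Seshadri bound is modelled on the volume estimates of Hwang--To \cite{HT}. The final induction follows the pattern of Keel \cite{Ke} and Cascini--Tanaka \cite{CT}.

\section{Notation and structure theory}\label{s2}
\subsection{Notation}
Let $k$ be an algebraically closed field of characteristic $p$. We write $\sigma$ for Frobenius, $W(R)$ for Witt vectors and $[\,\cdot\,]$ for Teichm\"uller lifts. A \emph{curve in $X$} is a morphism to $X$ from a smooth connected projective curve. Line bundles are written additively, and we identify $\Pic(X^{\perf})$ with $\Pic(X)[1/p]$.

\subsection{Crystals}
\subsubsection{$F$-crystals}\label{crys}
An \emph{$F$-crystal} on a $k$-scheme $X$ is a locally free crystal $M$ of finite rank $r$, with a map $\Phi:\sigma^*M\to M$ which has an inverse up to $p^w$ for some $w\ge0$. If $R$ is perfect and $x\in X(R)$, then $M$ gives a projective $W(R)$-module $M_x$ with Frobenius.

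Let $\varpi\in R$ be a nonzerodivisor. The ring $W(R)/[\varpi]$ is $p$-complete and $p$-torsion free, with reduction $R/\varpi$. By the crystal property,
\begin{equation}\label{C}
(M_x/[\varpi],\Phi)\ \text{ depends only on }x\bmod\varpi .
\end{equation}

\subsubsection{Quasi-isogenies}\label{rigid}
A \emph{quasi-isogeny modulo $\varpi$} from $M_x$ to $M_y$ is a $\Phi$-equivariant isomorphism $s:(M_x/[\varpi])[1/p]\to(M_y/[\varpi])[1/p]$. The map $\sigma:W(R)/[\varpi]\to W(R)/[\varpi^p]$ is an isomorphism. Hence an equivariant homomorphism $s$ has a unique equivariant extension modulo $\varpi^p$, namely $\Phi\,\sigma^*(s)\,\Phi^{-1}$, and its denominator grows by at most $p^w$. So $s$ is defined modulo every element $\varpi'$ that divides a power of $\varpi$.

We call $s$ \emph{integral modulo $\varpi'$} if it induces an isomorphism $M_x/[\varpi']\to M_y/[\varpi']$. In local bases, write the entries of $s$ and $s^{-1}$ as $\sum_i[c_i]p^i$. The $c_i$ with $i<0$ are the \emph{polar digits}. Then $s$ is integral modulo $\varpi'$ if and only if $\varpi'$ divides all polar digits.

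\subsubsection{Mazur--Ogus families}\label{MO}
Let $S$ be smooth over $k$. A smooth projective morphism $\mathscr Y\to S$ is a \emph{Mazur--Ogus family} if $\sum_{a+b=i}h^{a,b}=b_i$ for all $i$ on every closed fibre. Equivalently, the fibres have torsion-free crystalline cohomology and degenerate Hodge spectral sequence.

Fix a degree $n$. The $n$-th relative crystalline cohomology is then an $F$-crystal $M$, and $M/p=H^n_{\rm dR}(\mathscr Y/S)$ has locally free Hodge pieces $\Gr^a$. By \cite[8.26]{BO}, the image of $\Phi^{-1}(p^aM)$ in $\sigma^*(M/p)$ is $\sigma^*\Fil^a$, and the images of $M\cap p^{-a}\Phi\sigma^*M$ in $M/p$ form the conjugate filtration. The Gauss--Manin connection gives the Kodaira--Spencer map
\[
\kappa:T_S\to\bigoplus_a\Hom(\Gr^a,\Gr^{a-1}).
\]

\subsection{Criteria for semiampleness}\label{crit}
We use the following facts about schemes of characteristic $p$.
\begin{enumerate}
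\item A nef line bundle on a projective scheme is semiample if and only if it is so on its exceptional locus. This locus is the closure of the union of the subvarieties on which the bundle is not big \cite[Theorem 0.2]{Ke}.
\item If a line bundle is semiample on the fibre over every point of a projective morphism, it is relatively semiample \cite[Theorem 1.1]{CT}. In particular, if it is torsion on all fibres, a multiple of it comes from the Stein factorization.
\item Semiampleness descends along finite universal homeomorphisms, and along proper surjections onto normal varieties \cite[\S2]{CT}.
\item A finite set-theoretic equivalence relation on a projective $k$-scheme has a geometric quotient, which is a scheme \cite[Theorem 6, Corollary 48]{Kol}.
\end{enumerate}

\section{The Griffiths bundle, monodromy and the main results}\label{s3}
\subsection{The Griffiths bundle of a crystal}
Bhatt--Scholze \cite[Theorem 5.7]{BS} construct a determinant for perfect complexes on $W(X^{\perf})$ supported on $X^{\perf}$. It is additive, commutes with pullback and extends the usual determinant. We define the \emph{Griffiths bundle} of an $F$-crystal $M$ to be
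\[
\lambda=\det(M/\Phi\sigma^*M)\in\Pic(X)[1/p].
\]
For a Mazur--Ogus family, put $Q=M/\Phi\sigma^*M$. By \S\ref{MO}, $p^iQ/p^{i+1}Q$ is filtered with pieces $\sigma^*\Gr^a$ for $a>i$. Hence $\lambda=p\cdot\grif$.

\subsection{Discrete monodromy}
A curve in $X$ is \emph{null} if $\lambda$ has degree $0$ on it. It is \emph{trivial} if in addition the $F$-isocrystal $M[1/p]$ is constant on it. Parallel transport along a trivial curve gives isomorphisms between the $F$-crystals at its points (Lemma~\ref{bog}(c)). For $x,y\in X(k)$, let $\Pi(x,y)$ be the set of isomorphisms $M_x\to M_y$ obtained from chains of trivial curves. Put $\Pi_x=\Pi(x,x)$.

We say that $M$ has \emph{discrete monodromy} if:
\begin{enumerate}[label=(D\arabic*)]
\item every null curve has a finite \'etale cover which is trivial;
\item the group $\Pi_x$ is finite for every $x\in X(k)$.
\end{enumerate}
Both conditions are stable under pullback. Over $\mathbf C$, the null curves are those contracted by the period map. The monodromy along a chain of them lies in the compact stabilizer of a point of the period domain, so it is finite when the monodromy group is discrete. Conditions (D1) and (D2) express this finiteness.

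\subsection{Main results}
\begin{theorem}\label{thA}
Let $X$ be a projective $k$-scheme and $M$ an $F$-crystal on $X$ with discrete monodromy. Then $\lambda$ is semiample. Thus there is a morphism with connected fibres from $X$ onto a projective scheme, which contracts exactly the null curves, and a positive multiple of $\lambda$ is the pullback of an ample line bundle.
\end{theorem}

\begin{theorem}\label{thB}
Let $\mathscr Y\to S$ be a Mazur--Ogus family, and let $X\subset S$ be a projective subvariety of dimension $d$ with an ample class $A$. Then $\grif$ is nef on $X$. If $\kappa$ has rank $c$ on the tangent space of $X$ at some smooth point, then
\[
\grif^c\cdot A^{d-c}>0 .
\]
In particular, $\grif$ is big on $X$ if $\kappa$ is injective on one such tangent space.
\end{theorem}

\begin{theorem}\label{thC}
Let $k=\Fb$, and let $M$ be the crystal of a Mazur--Ogus family over $S$.
\begin{enumerate}
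\item Condition \textup{(D1)} holds.
\item Assume the standard conjectures of Lefschetz and Hodge type over $\Fb$, for crystalline cohomology and for $\ell$-adic cohomology for all $\ell\neq p$. Then \textup{(D2)} holds. Hence $\grif$ is semiample on every projective scheme over $k$ that maps to $S$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thB} and \S\ref{crit}(a) give the following unconditional statement, since a nef bundle on a projective scheme of dimension $\le1$ over $\Fb$ is semiample.

\begin{corollary}
Let $\mathscr Y\to S$ be a Mazur--Ogus family with $S$ projective, and let $\Sigma\subset S$ be the locus where $\kappa$ is not injective. The exceptional locus of $\grif$ lies in $\Sigma$. If $k=\Fb$ and $\dim\Sigma\le1$, then $\grif$ is semiample. This applies whenever $S$ is a surface and $\kappa$ is generically injective.
\end{corollary}

\begin{rmk}
A smooth projective family over $\mathbf C$ has Mazur--Ogus reductions. Nefness passes from a special fibre to the generic fibre, and intersection numbers are constant. So Theorem~\ref{thB} also gives a proof of Griffiths' nefness and bigness statements for geometric families by reduction modulo $p$. The possibility of such a proof of nefness is raised in \cite[\S3.3]{Go}.
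\end{rmk}

\subsection{Examples}\label{examples}
\subsubsection{A nef Griffiths bundle which is not semiample}
The following is a variant of an example of Drinfeld recorded in \cite[\S2]{Kos}. Take the Shimura surface of a totally indefinite quaternion division algebra over a real quadratic field, with neat level. Let $X$ be a component of its reduction at a split prime of good reduction. The Dieudonn\'e crystal of the universal abelian fourfold is $M_1^{\oplus2}\oplus M_2^{\oplus2}$, with each $M_i$ of rank two. The Hodge bundle $\omega_i$ of $M_i$ is its Griffiths bundle in the sense of \cite{Go}. It is standard that $\omega_i^2=0$, that $\omega_1+\omega_2$ is ample, and that the non-ordinary locus $D_i$ of $M_i$ is a divisor of class $(p-1)\omega_i$. The bundle $\omega_1$ is nef by Lemma~\ref{bog}.

Suppose that $\omega_1$ were semiample. It would define a fibration in curves. A component $C$ of a general fibre would miss $D_1$, and would therefore meet $D_2$ without lying in it. Descend the normalization of $C$ to a finite field. There $M_1$ is an extension of two crystals of rank one, which have finite geometric monodromy by class field theory. So the Frobenius eigenvalues of $M_1$ at a closed point $x$ are $\alpha^{\deg x}$ and $\beta^{\deg x}$ up to roots of unity, for fixed algebraic numbers $\alpha,\beta$. The eigenvalues of $M_2$ are their conjugates under a fixed automorphism of $\overline{\mathbf Q}$. Hence $M_2$ has constant Newton polygon on $C$, a contradiction.

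Thus the hypothesis of Theorem~\ref{thA} cannot be omitted, even for a $GL(2)$-Zip coming from a crystal on a smooth surface.

\section{Proof of the main results}\label{s4}
\subsection{General lemmas on degrees and strata}
The results of this subsection hold for every $F$-crystal, over any algebraically closed field of characteristic $p$.

\begin{lemma}\label{bog}
Let $M$ be an $F$-crystal on a curve $C$, and put $h=\deg\lambda/(p-1)$.
\begin{enumerate}
\item One has $h\ge0$.
\item Subbundles of $M/p$ have degree $\le h$, and quotient bundles have degree $\ge-h$.
\item If $C$ is trivial, then $M$ is a constant lattice in $M[1/p]$ over $W(C^{\perf})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call \emph{lattice} a vector bundle $L$ on $W(C^{\perf})$ with $L[1/p]=M[1/p]$. Since $\Phi$ identifies $\sigma^*\det L$ with $p^i\det L$ for some $i$, the bundle $L/p$ has degree $0$. So for two lattices, $[L:L']=\deg\det(L/p^nL')$ is independent of $n\gg0$. It is additive, and $[\sigma^*L:\sigma^*L']=p[L:L']$. Put $h(L)=[L:\Phi\sigma^*L]/(p-1)$. Additivity gives
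\begin{equation}\label{hL}
h(L')=h(L)+[L:L'].
\end{equation}

Suppose $p^nL\subset L'\subset L$. Put $L_0=L$. Let $Q_i$ be the largest torsion-free quotient of $L_i/(L'+pL_i)$, and let $L_{i+1}=\ker(L_i\to Q_i)$. Each $Q_i$ is a vector bundle on $C^{\perf}$, so each $L_i$ is a lattice. At the generic point $L_i=L'+p^iL$. Hence $L'\subset L_n$ is generically an equality, and taking determinants shows that $L_n=L'$. Therefore $[L:L']=\sum_{i<n}\deg Q_i$.

The map $p^i:L/p\to Q_i$ is generically surjective. Choosing a globally generated twist of $L/p$, we get $[L:L']\ge-\beta n$ with $\beta$ depending only on $L$. Apply this to a multiple of $(\Phi\sigma^*)^nL$. We obtain $(p^n-1)h(L)\ge-O(n)$. So $h(L)\ge0$ for every lattice $L$, which proves (a).

If $Q$ is a quotient bundle of $M/p$, then \eqref{hL} gives $0\le h(\ker(M\to Q))=h+\deg Q$. This proves (b), because $\deg M/p=0$.

For (c), take a constant lattice $L\supset M$. Then $h(L)=0$, so $[L:M]=0$. The bundles $Q_i$ are generically globally generated, so each has degree $0$. A quotient of degree $0$ of a constant bundle is a constant quotient. By induction all the $L_i$ are constant.
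\end{proof}

\begin{lemma}\label{stratum}
Let $X\ne\emptyset$ be projective, and let $j>w$. There are a nonempty connected closed subscheme $Z\subset X$ and a constant $c_0>0$ with the following properties.
\begin{enumerate}
\item The bundle $\lambda|_Z$ is torsion, and the Frobenius modules $M_z/p^j$ for $z\in Z(k)$ are isomorphic.
\item Let $V$ be a perfect valuation ring of rank one, and let $x\in X(V)$ specialize into $Z$. If $M_x/[\varpi]\cong M_z\otimes W(V)/[\varpi]$ for some $z\in Z(k)$, then $x\bmod\varpi$ factors through $Z$.
\item If a curve $C$ in $X$ does not map into the set $Z$, then $\deg(C\times_XZ)\le c_0\deg_C\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the smooth algebraic group $GL_r(W_j)$. It acts on the affine space $\mathrm{Mat}_r(W_j)$ by $g\cdot\beta=g\beta\sigma(g)^{-1}$. Evaluating $M$ on $W_j(\cO_X)$ gives a morphism $X\to[\mathrm{Mat}_r(W_j)/G]$. Among the orbits met by $X(k)$, choose an orbit $O$ of minimal dimension. The preimage $Z^+$ of $\overline O$ is a closed subscheme, all of whose points map to $O$. Let $Z$ be a connected component of $Z^+$. The second half of (a) is clear. Part (b) follows by base change along $W(V)/[\varpi]\to W_j(V/\varpi)$.

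Let $\beta$ be the matrix of $\Phi$ on $M_z$, and let $G_\beta$ be its stabilizer. Since $j>w$, the cokernel of $\Phi$ depends only on $M/p^j$. So on $Z^{\perf}$ the bundle $\lambda$ is associated with a character of $G_\beta^{\perf}$. If $g\in GL_r(W(k))$ lifts an element of $G_\beta(k)$, then $\beta^{-1}g\beta\equiv\sigma(g)\bmod p$. Hence the characteristic polynomial of $g$ modulo $p$ has coefficients in $\mathbf F_p$, and it is constant on the identity component of $G_\beta$. That component is therefore unipotent, and the character has finite order. This proves (a).

The ideal of $\overline O$ is generated by a finite-dimensional representation of $G$. So $Z^+$ is the zero scheme of a section of an associated vector bundle $\mathcal E$. For (c), it suffices to bound the degrees of line subbundles of $\mathcal E|_C$ by $c_0\deg_C\lambda$. The kernel of $G\to GL_r$ is unipotent. Hence $\mathcal E$ is filtered by bundles obtained from $M/p$ through finitely many representations of $GL_r$.

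After a Frobenius pullback, which scales both sides equally, the Harder--Narasimhan quotients of $M/p$ on $C$ are strongly semistable \cite[Theorem 2.7]{La}. Their slopes lie in $[-h,h]$ by Lemma~\ref{bog}(b). By \cite{RR}, $\mathcal E|_C$ is then filtered by strongly semistable bundles. Their slopes are the pairings of the slope vector of $M/p$ with weights of those representations. These pairings are $O(h)$, uniformly in $C$.
\end{proof}

\begin{corollary}\label{tors}
If $X$ is connected and projective and $\lambda$ is numerically trivial, then $\lambda$ is torsion and the Newton polygon of $M$ is constant.
\end{corollary}
\begin{proof}
By Lemma~\ref{stratum}(c), $Z$ and $X$ have the same points, for every $j>w$. So $\lambda$ is torsion, and the Hodge polygon of each iterate of $\Phi$ is constant. The Newton polygon is the normalized limit of these polygons \cite[1.4.4]{Ka}.
\end{proof}

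\subsection{The contact divisor}\label{contact}
From now on $X$ is projective and $M$ satisfies (D1). Fix $Z$ and $c_0$ as in Lemma~\ref{stratum}, with ideal sheaf $I_Z$. Fix $z\in Z(k)$ and put $\Pi=\Pi_z$. Any two points of $Z$ are joined by a chain of null curves. So $\Pi(z,y)$ is a $\Pi$-torsor for every $y\in Z(k)$.

\subsubsection{Arcs}
Let $K$ be an algebraic closure of $k((t))$, with valuation ring $\cO$. Thus $X(K)=X(\cO)$. Fix a point $a\in X(K)$ specializing to $z$, and a nonzero nonunit $u\in\cO$ with $a\equiv z\bmod u^2$. Since $k((t))$ has infinite transcendence degree over $k$, we may take $a$ to lie over the generic point of any given component of $X$ through $z$. We then call $a$ \emph{generic}.

Let $x\in X(K)$ specialize to $y\in Z$, and let $\tau\in\Pi(z,y)$. By \eqref{C} and \S\ref{rigid}, $\tau$ determines a quasi-isogeny $s_{x,\tau}:M_a\to M_x$ modulo every power of $u$. Let $\Lambda\subset X(K)$ be the set of such $x$ for which some $s_{x,\tau}$ is integral modulo all powers of $u$. Then $a\in\Lambda$. The set $\Lambda$ plays the role of the fibre of the period map through $a$.

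\subsubsection{Models}
Let $f:C\to X_K$ be a curve. After a finite extension, we may assume that $f$, $a$, $u$ and any finite set of points of $C$ are defined over $k((t))$. We keep the letter $t$ for the new uniformizer, and we do not change $u$.

A \emph{model} is a regular projective $k[[t]]$-model $\cC$ of $C$ such that:
\begin{itemize}
\item the special fibre has simple normal crossings;
\item $f$ extends to $\cC\to X$;
\item the ideal $(I_Z,u)\cO_\cC$ is invertible, say equal to $\cO(-D)$.
\end{itemize}
Models exist and are stable under blowing up closed points. The support $|D|$ is the union of the components of the special fibre that map into $Z$. We write $\mu_F$ for the multiplicity of a component $F$.

Each component of $|D|$ is null. By (D1), the trivializations of $M[1/p]$ on it whose fibres lie in the sets $\Pi(z,y)$ form an \'etale $\Pi$-torsor. These torsors glue at the nodes. They define an \'etale $\Pi$-covering $\tilde\cC$ of the formal completion of $\cC$ along $|D|$. The special fibre of $\tilde\cC$ consists of \emph{compact components} $F$, which are trivial curves, and of formal branches $H$ of the components outside $|D|$.

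\subsubsection{The quasi-isogeny on $\tilde\cC$}
Let $R$ be the perfection of the coordinate ring of a small affine chart of $\tilde\cC$. Let $t_1$ be an equation of a compact component. The tautological trivialization on that component gives a quasi-isogeny $M_a\to M_f$ modulo $t_1$. At a node $t_1=t_2=0$ of two compact components, the two quasi-isogenies agree. They glue by the exact sequence
\[
0\to W(R)/[t_1t_2]\to W(R)/[t_1]\oplus W(R)/[t_2]\to W(R)/([t_1],[t_2])\to0 .
\]
By \S\ref{rigid}, we obtain a quasi-isogeny $s:M_a\to M_f$ modulo every multiple of $D$. Along a section $x$ of $\cC$ through $|D|$ it restricts to the various $s_{f(x),\tau}$.

For a compact component $F$, let $\nu_F\in\mathbf Z[1/p]\cup\{\infty\}$ be the supremum of $\ord_F\varpi$ over all $\varpi$ such that $s$ is integral modulo $\varpi$ at the generic point of $F$. It is unchanged by further blowing up. For an integer $N\ge1$, define the \emph{contact divisor}
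\[
E_N=\sum_{F\text{ compact}}\min(\nu_F,\,N\ord_Fu)\,F .
\]

\begin{proposition}\label{key}
There is a normal subgroup $\Pi_N\subset\Pi$ of finite index, independent of $f$ and $\cC$, such that $E_N$ descends to $\tilde\cC/\Pi_N$. If $\Pi$ is finite, one may take $\Pi_N=1$. On $\tilde\cC/\Pi_N$ one has $E_N\cdot F\le0$ for every compact $F$, and
\[
\sum_F\mu_F(-E_N\cdot F)\le[\Pi:\Pi_N]\,c_0\deg f^*\lambda .
\]
\end{proposition}

\begin{proof}
Choose $n$ with $p^n\ge N$, and put $\Pi_N=\Pi\cap(1+p^{nw+1}\End(M_z,\Phi))$. This subgroup has finite index, because $\End(M_z,\Phi)$ is a finite $\mathbf Z_p$-module. By \S\ref{rigid}, its elements extend to automorphisms of $M_a/[u^N]$. Hence $E=E_N$ descends.

We prove $E\cdot F\le0$ on $\tilde\cC$. Suppose first that $F$ has coefficient $N\ord_Fu$ in $E$. Then $N\dv(u)-E$ is effective and does not contain $F$, which gives the inequality.

Otherwise the coefficient is $\nu_F$. Put $\cN=\Hom(M_a,M_f)\oplus\Hom(M_f,M_a)$. On a chart, let $\epsilon\in R$ be an equation of $E$. Compute $s$ modulo a power $\varpi$ of the equation of $D$, so large that $\varpi/\epsilon$ is regular and vanishes on $|D|$. The polar digits of $s$ are divisible by $\epsilon$ in codimension one. Since $R$ is normal, they are divisible by $\epsilon$.

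So the image of $(s,s^{-1})$ in $\cN[1/p]/\cN$ has the form $[\epsilon]\pi$, with $\pi$ well defined modulo $[\varpi/\epsilon]$. The restrictions of $\pi$ to $F^{\perf}$ glue to a section of $\cN[1/p]/\cN$, twisted by the Teichm\"uller lift of $\cO(-E)|_F$. This section is nonzero, because some polar digit has order exactly $\nu_F$. Its leading coefficient in $p^{-1}$ is a nonzero map
\[
\cO(E)|_{F^{\perf}}\longrightarrow(\cN/p)|_{F^{\perf}} .
\]
The target is a trivial bundle by Lemma~\ref{bog}(c). Hence $E\cdot F\le0$.

Next suppose that $F$ meets a branch $H$. At the crossing, $u$ vanishes on $H$ and the equation of $D$ does not. So that equation lies in $I_Z$, and $\ord_FI_Z=\ord_FD\le\ord_Fu$. Suppose $s$ were integral modulo some $\varpi$ with $\ord_FD<\ord_F\varpi\le2\ord_Fu$. Then at the generic point of $F$ we would have
\[
M_f/[\varpi]\cong M_a/[\varpi]\cong M_z\otimes W(V)/[\varpi],
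\]
where $V$ is the perfection of the local ring. This contradicts Lemma~\ref{stratum}(b). Thus $\nu_F\le\ord_FD$.

Finally, $E\cdot\dv(t)=0$ on $\tilde\cC/\Pi_N$. Therefore
\[
\sum_F\mu_F(-E\cdot F)=\sum_H\mu_H(E\cdot H)\le\sum_H\mu_H(D\cdot H)\le[\Pi:\Pi_N]\,c_0\deg f^*\lambda .
\]
The last step is Lemma~\ref{stratum}(c), applied to the components of the special fibre of $\cC$ outside $|D|$.
\end{proof}

\subsection{The zero estimate}
In this subsection $\Pi$ is finite, and we put $c_1=|\Pi|c_0$. For $x\in C(K)$, let $m(x)\ge1$ be the order at $x$ of $f^*\fm_{f(x)}$.

\begin{proposition}\label{zero}
Let $f:C\to X_K$ be a curve.
\begin{enumerate}
\item If $\deg f^*\lambda=0$ and $f(C(K))$ meets $\Lambda$, then $f(C(K))\subset\Lambda$.
\item If $\deg f^*\lambda>0$, then $\sum_{f(x)\in\Lambda}m(x)\le c_1\deg f^*\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $f(x)\in\Lambda$, with $s_{f(x),\tau}$ integral. The section $x$ meets the special fibre of a model at a smooth point, and $\tau$ lifts this point to $\tilde\cC$. Let $F_0$ be the component through the lift. Blow up the point of the section repeatedly, and let $F_1,F_2,\dots$ be the exceptional curves on the sheet given by $\tau$. All of them have multiplicity one.

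If $y$ is a local equation of the section, then $\ord_{F_j}y=j$. Moreover $f\equiv f(x)\bmod y^{m(x)}$ on the completed local ring $k[[t,y]]$. By \eqref{C}, $M_f$ and $M_{f(x)}$ are identified modulo $[y^{m(x)}]$. By uniqueness in \S\ref{rigid}, the composite of this identification with $s_{f(x),\tau}$ is $s$. Hence
\begin{equation}\label{lip}
\nu_{F_j}\ge m(x)\,j\qquad(j\ge1).
\end{equation}

(a) Every component of the special fibre is null, since $\lambda$ is nef. By Lemma~\ref{stratum}(c) and connectedness, all of them map into $Z$. Proposition~\ref{key} gives $E_N\cdot F=0$ for all $F$. So on each connected component of $\tilde\cC$, the divisor $E_N$ is a multiple of $\dv(u)$.

Choose a model containing $F_j$ with $j\ge N\ord_tu$. By \eqref{lip}, $E_N=N\dv(u)$ on the connected component of $\tilde\cC$ containing $F_j$. So $s$ is integral modulo $u^N$ on that component. Restricting to any section $x'$, we see that some $s_{f(x'),\tau'}$ is integral modulo $u^N$. As $\Pi$ is finite, one $\tau'$ works for all $N$.

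(b) Now some component of the special fibre lies outside $|D|$. So every connected component of $\tilde\cC$ contains a branch $H$, and the intersection form on the compact components is negative definite. The numbers $E_N\cdot F$ are bounded independently of $N$, so the divisors $E_N$ are bounded. Hence all $\nu_F$ are finite, and Proposition~\ref{key} applies to $E=\sum\nu_FF$.

Write $\nu_j=\nu_{F_j}$. On a model containing $F_{j+1}$, with $j\ge1$, the inequality $E\cdot F_j\le0$ reads $\nu_{j-1}-2\nu_j+\nu_{j+1}\le0$. So the sequence $(\nu_j)$ is concave, and \eqref{lip} forces $\nu_1-\nu_0\ge m(x)$. On the model with a single blow-up, $-E\cdot F_1=\nu_1-\nu_0$.

Given finitely many points $x$, start from a model on which their sections are disjoint, and blow up once at each. Summing over the resulting curves $F_1$ and using Proposition~\ref{key} proves (b).
\end{proof}

\begin{corollary}\label{sesh}
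Let $Y$ be a projective variety of dimension $e\ge1$ with a morphism to $X$. Let $x_1,\dots,x_n\in Y(K)$ be distinct points that map into $\Lambda$. Suppose that no nonconstant null curve of $Y_K$ passes through any of them. Then $n\le c_1^e\,(\lambda^e\cdot Y)$.
\end{corollary}

\begin{proof}
Blow up the points $x_i$ on $Y_K$, with exceptional divisor $B$. The class $c_1\lambda-B$ is nef: this is clear on curves inside $B$, and follows from Proposition~\ref{zero}(b) on the others. Hence
\[
0\le(c_1\lambda-B)^e=c_1^e(\lambda^e\cdot Y)-\sum_i\operatorname{mult}_{x_i}Y.\qedhere
\]
\end{proof}

\subsection{Semiampleness}
\begin{proof}[Proof of Theorem~\ref{thA}]
We may assume that $X$ is reduced. We use induction on $d=\dim X$, the case $d=0$ being clear.

\smallskip\noindent\emph{Step 1: $X$ is a normal variety.}
Take $a$ generic. If no nonconstant null curve passes through $a$, then $\lambda$ is big by Corollary~\ref{sesh}. Its exceptional locus then has smaller dimension, and we conclude by induction and \S\ref{crit}(a).

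Otherwise, spread out such a curve in the Hilbert scheme, and cut the parameter space by general hyperplanes. We obtain a normal projective variety $T$ of dimension $d-1$ and a flat projective family of curves $\mathcal U\to T$. Its generic fibre is geometrically integral and of $\lambda$-degree zero, and $\mathcal U\to X$ is surjective.

All fibres are connected, and $\lambda$ is numerically trivial on them since it is nef. By Corollary~\ref{tors} and \S\ref{crit}(b), a multiple of $\lambda|_{\mathcal U}$ is the pullback of a line bundle $L$ on $T$. By induction, $L$ is semiample on a subvariety of $\mathcal U$ of dimension $d-1$ that surjects onto $T$. By \S\ref{crit}(c), $L$ is semiample on $T$. So $\lambda$ is semiample on $\mathcal U$, and again by \S\ref{crit}(c) on $X$.

\smallskip\noindent\emph{Step 2: an equivalence relation.}
For general $X$, we may assume by Noetherian induction that the theorem holds on every proper closed subscheme. Let $\tilde X\to X$ be the normalization. Step 1 gives $g:\tilde X\to P$ with $g_*\cO=\cO$, where $P$ is normal and $\lambda$ is the pullback of an ample $\mathbf Q$-line bundle. Put $e=\dim P$. If $e=0$, Corollary~\ref{tors} applies, so assume $e\ge1$.

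Let $\cR\subset P\times P$ be the image of $\tilde X\times_X\tilde X$. It is reflexive and symmetric. The two pullbacks of the ample class to $\cR$ are numerically equal, so both projections $\cR\to P$ are finite. We will show that the equivalence relation generated by $\cR$ has finite classes on geometric points.

\smallskip\noindent\emph{Step 3: one generic class is finite.}
Let $X^*\subset X$ be the union of the components whose normalization maps onto an $e$-dimensional component of $P$. Apply \S\ref{contact} to $X^*$, with $a$ generic in one of its components. Let $\bar a\in P(K)$ be the corresponding point.

Equivalent points have the same transcendence degree over $k$. So every point $\bar x$ equivalent to $\bar a$ is generic in some $e$-dimensional component $P_i$. The fibres of $g$ are connected by null curves. Hence the image in $X$ of any point of $g^{-1}(\bar x)$ is joined to $a$ by a chain of null curves of $X^*_K$. By Proposition~\ref{zero}(a), it lies in $\Lambda$.

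For each $P_i$, fix a subvariety $Y_i\subset\tilde X$ that is generically finite and surjective over $P_i$. No nonconstant null curve of $(Y_i)_K$ passes through a point over $\bar x$. By Corollary~\ref{sesh}, the class of $\bar a$ has at most $c_1^e\sum_i(\lambda^e\cdot Y_i)$ elements.

\smallskip\noindent\emph{Step 4: all classes are finite.}
Let $P^*$ be the union of the components of $P$ that meet the class of $\bar a$. Let $\cR^*$ be the union of the $e$-dimensional components of $\cR$ lying in $P^*\times P^*$. Since $P$ is normal, going down shows that every composite power of $\cR^*$ is pure of dimension $e$. Its generic fibres are bounded by Step 3. So $\cR^*$ generates a finite equivalence relation on $P^*$.

The remaining components of $\cR$ project to a closed set that meets $P^*$ in dimension $<e$. Let $B$ be the union of $P\setminus P^*$ and the $\cR^*$-saturation of this intersection. Then $B$ is closed, stable under $\cR$, and different from $P$. Outside $B$ the relations $\cR$ and $\cR^*$ agree, so the classes there are finite.

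The set $g^{-1}(B)$ is the preimage of a proper closed subset $X_B\subset X$, on which $\lambda$ is semiample. The preimage in $\tilde X$ of a class in $B$ maps into one fibre of the morphism defined by $\lambda|_{X_B}$. As $\lambda$ is numerically trivial on that fibre, the class is finite.

\smallskip\noindent\emph{Step 5: the quotient.}
Let $\cR_n$ be the $n$-th composite power of $\cR$. The points of $P$ over which $\cR_n$ and $\cR_{n+1}$ agree form a constructible set. These sets increase with $n$, and they cover $P$ by Step 4. So one of them is all of $P$, and $\cR_n$ is a finite equivalence relation. Let $P\to Q$ be its quotient (\S\ref{crit}(d)).

Let $X'$ be the quotient of $\tilde X$ by $(\tilde X\times_X\tilde X)_{\rm red}$. Then $X'\to X$ is a finite universal homeomorphism, and $X'$ maps to $Q$. On the fibres of $X'\to Q$ the bundle $\lambda$ is numerically trivial, hence torsion by Corollary~\ref{tors}. By \S\ref{crit}(b), a multiple of $\lambda$ descends to the Stein factorization $Q'$. It is ample there, because it is ample on the finite cover $P\to Q'$. So $\lambda$ is semiample on $X'$, and by \S\ref{crit}(c) on $X$.
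\end{proof}

\subsection{Monodromy of families}
\begin{proof}[Proof of Theorem~\ref{thC}]
(a) This is an application of Koshikawa's theorem \cite{Kos}; compare \cite{Ts}. Descend a null curve $C$ and the family over it to a finite field. Let $\mathscr E$ be the resulting $F$-isocrystal with $\overline{\mathbf Q}_p$-coefficients. Its Frobenius polynomials are rational and pure \cite{KM}, so the underlying isocrystal is semisimple \cite[Theorem 4.3.1]{AC}. Its Newton polygon is constant by Corollary~\ref{tors}. By the slope filtration theorem, every irreducible constituent of $\mathscr E$ is isoclinic.

Twist a constituent by a constant to obtain an object $\mathscr F$ with determinant of finite order. Then $\mathscr F$ is unit-root. For every automorphism $\iota$ of $\overline{\mathbf Q}_p$, Abe \cite{Abe} provides an irreducible companion whose Frobenius eigenvalues are the $\iota$-conjugates of those of $\mathscr F$. By rationality and the Chebotarev theorem of \cite{Abe}, a constant twist of the companion is a constituent of $\mathscr E$. So the companion is unit-root too.

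An irreducible object with finite determinant, all of whose conjugate eigenvalues are $p$-adic units, becomes trivial on a finite \'etale cover \cite[Theorem 1.2]{Kos}. Applying this to all constituents and using semisimplicity, we find a finite \'etale cover on which $\mathscr E$ is constant.

(b) Under the standard conjectures, homological and numerical equivalence agree, motives form a semisimple abelian category, and a polarization defines a positive involution on the endomorphisms of $h^n(\mathscr Y_x)$ \cite{Kl}.

Let $C$ be a trivial curve, with total space $\mathscr Y_C$. The Leray spectral sequence degenerates (see \cite{Mo} for the crystalline case). So for $y\in C(k)$, the restriction $h^n(\mathscr Y_C)\to h^n(\mathscr Y_y)$ is surjective in the crystalline realization, with kernel independent of $y$. The same then holds for the motives, and for every $\ell$-adic realization. Thus parallel transport along $C$ is an isomorphism of motives, and each of its realizations is parallel transport. It preserves the polarization and the $\ell$-adic lattices. It preserves the crystalline lattice by Lemma~\ref{bog}(c).

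Hence an element of $\Pi_x$ has a rational characteristic polynomial which is integral at every prime, and whose roots have absolute value $1$. It is semisimple, being unitary for a positive involution. So it has finite order. The group $1+p^2\End(M_x,\Phi)$ is torsion free and has finite index in $\Aut(M_x,\Phi)$. Therefore $\Pi_x$ is finite, and Theorem~\ref{thA} applies.
\end{proof}

\subsection{Bigness}
We prove Theorem~\ref{thB}. Nefness follows from Lemma~\ref{bog}. Cutting $X$ by $d-c$ ample divisors, transversal to $\ker\kappa$ at the given point, reduces us to the case $c=d$. Spreading out and specializing reduces us to $k=\Fb$. Then (D1) holds by Theorem~\ref{thC}(a), but $\Pi$ may be infinite.

Apply \S\ref{contact} to $X$ with $a$ generic. Thus $a$ is a smooth point of $X_K$, and $\kappa$ is injective on $T_aX$. Let $\fm_a$ be the ideal of the graph of $a$ in $X\times\Spec k[[t]]$.

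\begin{lemma}\label{torelli}
There is an integer $b\ge0$, depending only on $a$ and $u$, with the following property. Let $V$ be a perfect valuation ring of rank one dominating $k[[t]]$, with valuation $v$ normalized by $v(u)=1$. Let $x\in X(V)$ specialize to $z$, and let $s:M_a\to M_x$ be the quasi-isogeny extending the identity of $M_z$. Put $\rho=v(x^*\fm_a)$, and assume $\rho<\infty$.

Then $s$ is integral modulo $x^*\fm_a$. If $\rho>b$, then $s$ is not integral modulo any $\varpi'$ with $v(\varpi')>p(\rho+b)$.
\end{lemma}

\begin{proof}
The first claim is \eqref{C}. Choose \'etale coordinates $y_i$ on $S$ at $z$, and local equations $h_l$ of $X$ in $S$. The linear map $(\kappa,(dh_l)_l)$ on $T_aS$ is defined over $k[[t]]$ and is injective. Choose $b$ so that it raises valuations by at most $b$. Put $\xi=(y_i(x)-y_i(a))_i$. Then $v(\xi)=\rho$, and $v(dh_l(\xi))\ge2\rho>\rho+b$. Hence $v(\kappa(\xi))\le\rho+b$.

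Let $\varpi$ generate $x^*\fm_a$. The ideal $(p,[\varpi])$ of $W(V)/[\varpi^2]$ has divided powers, because $[\varpi]^2=0$. So the crystal identifies $M_a/[\varpi^2]$ with $M_x/[\varpi^2]$. This identification is $s$, by \S\ref{rigid}. Modulo $p$, it is first-order transport along $\xi$ for the Gauss--Manin connection. Its failure to respect the Hodge filtrations is therefore $\pm\kappa(\xi)\bmod\varpi^2$.

Suppose that $s$ is integral modulo $\varpi'$. By the description of $\sigma^*\Fil^\bullet$ in \S\ref{MO}, $s$ respects the Hodge filtrations modulo $(p,\varpi'^{1/p})$. Hence $v(\kappa(\xi))\ge\min(2\rho,v(\varpi')/p)$. This forces $v(\varpi')\le p(\rho+b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Put $r_0=b+1$, $r_1=p(r_0+b)$ and $N=2r_1$. Let $f:C\to X_K$ be the normalization of a curve through $a$, and put $m=\deg f^{-1}(a)$. We will show that
\begin{equation}\label{final}
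m\le c_2\deg f^*\lambda,\qquad c_2=2[\Pi:\Pi_N]c_0 .
\end{equation}
The constant $c_2$ does not depend on $f$. As in Corollary~\ref{sesh}, blowing up $a$ then gives $c_2^d\lambda^d\ge1$, which proves the theorem.

For a component $F$ of a model, put $\rho(F)=\ord_F\fm_a/\ord_Fu$. Choose the model so that $\fm_a$, $(\fm_a,u^{r_0})$ and $(\fm_a,u^N)$ become invertible. Adjacent components then never have values of $\rho$ strictly on opposite sides of $r_0$, or of $N$. After further blowing up, every point of $f^{-1}(a)$ specializes to a component with $\rho\ge N$.

The components with $\rho>0$ are those contracted to $z$. We lift them to $\tilde\cC/\Pi_N$ using the identity of $M_z$. For a function $\phi$ on components, put
\[
\Delta\phi(F)=\sum_{F'\ne F}\mu_F\ord_{F'}(u)\,(F\cdot F')\,\bigl(\phi(F)-\phi(F')\bigr)
=-\mu_F\,F\cdot\sum_{F'}\phi(F')\ord_{F'}(u)\,F'.
\]
The weights in the first sum are symmetric in $F$ and $F'$. So the sum of $\Delta\phi$ over a set of components equals the sum of the terms belonging to the edges that leave the set.

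Let $\theta(F)$ be the coefficient of $F$ in $E_N$, divided by $\ord_Fu$. By Proposition~\ref{key}, $\Delta\theta\ge0$ on compact components, and its total is at most $\frac12c_2\deg f^*\lambda$.

Near a component contracted to $z$, the invertible ideal $\fm_a\cO_\cC$ is generated by global sections. Hence $\Delta\rho(F)\ge\mu_F(F\cdot J)\ge0$, where $J$ is the horizontal part of its divisor. Since $J$ has degree $m$ and meets only components with $\rho\ge N$, we get $\sum_{\rho\ge N}\Delta\rho\ge m$.

Put $\rho'=\min(\rho,N)$. Then $\Delta\rho'\ge0$ wherever $\rho>0$. On each edge leaving the set $\{\rho\ge N\}$, the functions $\rho$ and $\rho'$ agree at both ends. So $\sum_{\rho\ge N}\Delta\rho'\ge m$ as well.

Now put
\[
\psi=r_1+\tfrac12(\rho'-r_0),\qquad\Omega=\{F:\rho(F)>r_0,\ \theta(F)>\psi(F)\}.
\]
By Lemma~\ref{torelli}, $\theta=N>\psi$ where $\rho\ge N$, and $\theta\le r_1=\psi$ where $\rho=r_0$. Thus $\Omega$ contains $\{\rho\ge N\}$, and $\theta\le\psi$ on every neighbour of $\Omega$ outside $\Omega$. It follows that $\sum_\Omega\Delta(\theta-\psi)\ge0$. Therefore
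\[
\tfrac12c_2\deg f^*\lambda\ \ge\ \sum_\Omega\Delta\theta\ \ge\ \sum_\Omega\Delta\psi\ \ge\ \tfrac12\sum_{\rho\ge N}\Delta\rho'\ \ge\ \tfrac12m ,
\]
which is \eqref{final}.
\end{proof}

\end{document}
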